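\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Smooth strongly stable points of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which saturated strongly stable ideals are smooth points of the
Hilbert scheme of projective space, for every Hilbert polynomial and in every
characteristic. In characteristic zero this classifies all smooth Borel-fixed
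points. The criterion consists of three elementary conditions that compare the
minimal generators of the ideal with the monomials expanded in its construction.
It holds exactly when the tangent space has the same dimension as at the
distraction of the ideal. We also parametrize the irreducible components through
these points, and we show that two smooth strongly stable points lie on the same
component if and only if they have the same double saturation.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Hilbert scheme $\Hilb^p(\PP^n)$ comes from its
Borel-fixed points. Every irreducible component contains such a point, and so
does the singular locus if it is not empty. In characteristic zero these points
correspond to the saturated strongly stable ideals with Hilbert polynomial $p$.
They can be listed by the algorithms of Reeves \cite{R92}, of Cioffi, Lella,
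Marinari, and Roggero \cite{CLMR}, and of Moore and Nagel \cite{MN}. The first
geometric question about such a list is which of its members are smooth points.

The answer has been known for special families. Fogarty \cite{F} showed that all
points are smooth if $n=2$, and Ellingsrud \cite{E} proved smoothness at
arithmetically Cohen--Macaulay subschemes of codimension two. The lexicographic
ideal is a smooth point by a theorem of Reeves and Stillman \cite{RS}. Staal
\cite{St} and Ramkumar \cite{Ra} studied the Hilbert schemes with one and with two
Borel-fixed points. Skjelnes and Smith \cite{SS} found all pairs $(p,n)$ for which
the whole Hilbert scheme is smooth (see \cite{SSS} for Quot schemes). For constant
$p$, smoothness at monomial ideals was investigated in \cite{Hu} and \cite{CLMR},
and, if $n=3$, in \cite{RaS} and \cite{JRS}.

In this paper we answer the question for \emph{all} saturated strongly stable
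ideals. The algorithm in \cite{MN} builds such an ideal $I$ from the unit ideal by
expanding monomials in larger and larger polynomial rings. Let $A_c$ be the set of
monomials expanded in $K[x_0,\ldots,x_c]$. If $A_n$ is empty, our criterion reads
as follows.
\begin{quote}
\emph{The ideal $I$ is a smooth point if and only if, for all $c$ and all
$w\in A_c$, every minimal generator of degree at most $\deg w+2$ that involves one
of $x_{c-2},\ldots,x_n$ has the same exponents of $x_0,\ldots,x_{c-3}$ as $w$.}
\end{quote}
In general there are two further conditions, which concern only $A_n$ (see
Definition \ref{def:conditions} and Theorem \ref{thm:main}). For lexicographic
ideals and for Cohen--Macaulay ideals of codimension two all conditions are
vacuous.

The classification also has a global consequence. In characteristic zero, Reeves
\cite{R95} showed that a Borel-fixed point lies on the lexicographic component if
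it has the same double saturation as the lexicographic ideal. We prove that, for
smooth strongly stable points, the component and the double saturation always
determine each other (see Theorem \ref{thm:components}).

Section \ref{sec:basics} introduces the three conditions and derives their
combinatorial consequences. In Section \ref{sec:distraction} we use Hartshorne's
distraction \cite{H66} to show that no tangent weight at a smooth point has two
negative entries. For zero-dimensional subschemes the role of such weights is
known from the work of Haiman \cite{Ha}, Huibregtse \cite{Hu}, and Ramkumar and
Sammartano \cite{RaS}. In Section \ref{sec:necessary} we produce such a weight
whenever one of the first two conditions fails.

In Section \ref{sec:families} we construct families of ideals from Hilbert--Burch
matrices whose rows are required to lie in previously constructed ideals. Under
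the first condition these families account for all graded tangent vectors. Section
\ref{sec:main} computes the contribution of the embedded points and completes the
classification. Irreducible components and further applications are discussed in
Section \ref{sec:final}.

\section{Strongly stable ideals and their expanded monomials}
\label{sec:basics}

Let $K$ be an algebraically closed field of any characteristic, and let $n\ge1$.
Put $R:=K[x_0,\ldots,x_n]$ and $S:=K[x_0,\ldots,x_{n-1}]$. A monomial ideal is
\emph{strongly stable} if, along with a monomial $u$, it contains $x_iu/x_j$
whenever $x_j\mid u$ and $i<j$. This property is preserved by sums and by colons
with monomials. The saturated strongly stable ideals of $R$ are the extensions of
the strongly stable ideals of $S$, and we denote an ideal and its extension by the
same letter. From now on $I$ is a nonzero ideal of this kind, and $[I]$ is its
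point on the Hilbert scheme. We allow $I=(1)$. Monomials are in $S$ unless stated
otherwise.

We write $G(I)$ for the set of minimal monomial generators of $I$. For a monomial
$u=\prod x_i^{u_i}$ we put $u_{\le k}:=\prod_{i\le k}x_i^{u_i}$ and, if $u\neq1$,
$\max(u):=\max\{i: u_i>0\}$. Write a monomial of $I$ as $x_{i_1}\cdots x_{i_r}$ with
$i_1\le\cdots\le i_r$. The shortest product $x_{i_1}\cdots x_{i_s}$ that lies in
$I$ belongs to $G(I)$ (see \cite{EK}). We call it the \emph{initial generator} of
the monomial.

For $0\le c\le n$ set $I^{[c]}:=I:x_c^\infty$. This strongly stable ideal is
generated by the monomials $u_{\le c-1}$ with $u\in G(I)$, and
\[
(1)=I^{[0]}\supset I^{[1]}\supset\cdots\supset I^{[n]}=I .
\]
The ideal $I':=I^{[n-1]}$ is the \emph{double saturation} of $I$.

\begin{defn}
For $1\le c\le n$, let $A_c=A_c(I)$ be the set of monomials of
$K[x_0,\ldots,x_{c-1}]$ that lie in $I^{[c-1]}$ but not in $I^{[c]}$. We call
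these the \emph{expanded monomials} of $I$.
\end{defn}

They are the monomials that \cite[Algorithm 4.6]{MN} expands in the ring
$K[x_0,\ldots,x_c]$ on the way to $I$. The following facts are immediate from the
definition.

\begin{rem}\label{rem:basic}
\begin{itemize}
\item[(i)] If $w\in A_c$, then $wx_{c-1}^N\in I$ for $N\gg0$. The set $A_c$ is
finite.
\item[(ii)] Each monomial outside $I$ is, for a unique $c$ and a unique $w\in A_c$,
the product of $w$ and a monomial in $x_c,x_{c+1},\ldots$. The $R$-module
$\Lambda_c(I):=I^{[c-1]}/I^{[c]}$ is free over $K[x_c,\ldots,x_n]$ with basis
$A_c$. It has a filtration with factors
$(R/(x_0,\ldots,x_{c-1}))(-\deg w)$, $w\in A_c$.
\item[(iii)] A monomial of $K[x_0,\ldots,x_{c-1}]$ in $I^{[c-1]}\setminus I$
belongs to $A_{c'}$ for some $c'\ge c$. If it lies in $I^{[c]}$, then $c'>c$.
\end{itemize}
\end{rem}

\begin{defn}\label{def:conditions}
A pair $(w,u)$ with $w\in A_c$ and $u\in G(I)$ is \emph{separated} if
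$w_{\le c-3}\neq u_{\le c-3}$. Its \emph{index} is the least $j$ such that $w$ and
$u$ have different exponents of $x_j$. Thus $0\le j\le c-3$. We say that $I$
satisfies (S1), (S2), or (S3) if the respective statement is true for all separated
pairs:
\begin{itemize}
\item[(S1)] If $\max(u)\ge c-2$, then $\deg u\ge\deg w+3$.
\item[(S2)] If $c=n$, then $\max(u)\le j+1$.
\item[(S3)] If $c=n$ and $\max(u)=j+1$, then $\deg u\ge\deg w-1$.
\end{itemize}
\end{defn}

\begin{ex}\label{ex:4z}
For $n=3$ there are four saturated strongly stable ideals with Hilbert polynomial
$4z$. The ideals $(x_0,x_1^5,x_1^4x_2^2)$ and $(x_0^2,x_0x_1,x_1^3)$ satisfy all
three conditions. For $(x_0^2,x_0x_1,x_0x_2^2,x_1^4)$ we have
$A_3=\{x_0,x_0x_2\}$, and the pair $(x_0x_2,x_1^4)$ violates (S1). For
$(x_0^2,x_0x_1,x_0x_2,x_1^5,x_1^4x_2)$ we have $A_3=\{x_0,x_1^4\}$, and the pair
$(x_1^4,x_0x_1)$ violates (S1).
\end{ex}

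Condition (S1) already restricts the shape of $I$ considerably.

\begin{lem}\label{lem:kill}
Assume {\rm(S1)}. If $w\in A_c$ and $k\le c-3$, then $x_kw\in I$.
\end{lem}

\begin{proof}
It suffices to show $x_{c-3}w_{\le c-3}\in I$. We use descending induction on $c$.
After multiplying $w$ by a power of $x_{c-1}$, we may assume $w\in A_c$ and
$wx_{c-1}\in I^{[c]}$. Then $wx_{c-3}\in I^{[c]}$, so this monomial lies in $I$ or
in some $A_{c'}$ with $c'>c$. By induction, $wx_{c-3}x_{c-2}\in I$. Let $u$ be its
initial generator. If $\max(u)\ge c-2$, then $u_{\le c-3}=x_{c-3}w_{\le c-3}$, and
$(w,u)$ violates (S1). Hence $u$ divides $x_{c-3}w_{\le c-3}$.
\end{proof}

\begin{lem}\label{lem:agree}
Assume {\rm(S1)}. If $w\in A_c$ and $v\in A_c\cup A_{c+1}$, then
$w_{\le c-3}=v_{\le c-3}$.
\end{lem}

\begin{proof}
Suppose not, so $c\ge3$. As above we may assume $wx_{c-1}\in I^{[c]}$. Then
$wx_{c-2}x_{c-1}\in I$ by Lemma \ref{lem:kill}. Its initial generator $u_w$ does not
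divide $w$. Thus
\[
(u_w)_{\le c-3}=w_{\le c-3},\qquad \max(u_w)\ge c-2,\qquad \deg u_w\le\deg w+2.
\]
Treating $v$ in the same way, we get a generator $u_v$ with these three properties
relative to $v$. Condition (S1) for $(w,u_v)$ gives $\deg v>\deg w$. If $v\in A_c$,
this is impossible by symmetry.

Let $v\in A_{c+1}$. By the case just settled, $wx_{c-1}\notin A_{c+1}$. Hence
$wx_{c-1}^2\in I$ by Lemma \ref{lem:kill}. Its initial generator $u$ has
$\max(u)=c-1$, and (S1) for $(v,u)$ gives $\deg w>\deg v$, a contradiction.
\end{proof}

The next result is the basis of our inductive arguments. When we consider an ideal
in the variables $x_1,\ldots,x_n$, it is understood to define a subscheme of
$\PP^{n-1}$.

\begin{lem}\label{lem:structure}
Let $I\neq(1)$ satisfy {\rm(S1)}, and let $e$ be its codimension.
\begin{itemize}
\item[(a)] If $e\ge3$, then $I=(x_0)+J$ for a nonzero ideal $J$ in
$x_1,\ldots,x_n$.
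\item[(b)] If $e=1$, then $L:=I^{[1]}=(x_0^a)$ and $I=x_0^aJ$, where $J=I:x_0^a$.
\item[(c)] If $e=2$, then $L:=I^{[2]}=(g_0,\ldots,g_m)$, where
$g_i=x_0^ix_1^{\lambda_i}$ and $\lambda_0>\cdots>\lambda_m=0$. Put $d_i:=\deg g_i$
and $J_i:=I:g_i$. Then $x_0\in J_i$, and
\[
L/I\cong\bigoplus_{i=0}^m(R/J_i)(-d_i).
\]
If $u\in G(J_i)\setminus\{x_0\}$, then $g_iu\in G(I)$.
\end{itemize}
The ideals $J$ and $J_i$ satisfy {\rm(S1)}, and they satisfy {\rm(S2)} if $I$ does.
\end{lem}

\begin{proof}
Since $1\in A_e$, part (a) follows from Lemma \ref{lem:kill}. Part (b) is clear. In
(c), each $g_i$ lies in $I$ or in some $A_c$ with $c\ge3$, so $x_0g_i\in I$. Hence
the submodule of $L/I$ generated by $g_i$ is spanned by monomials with
$x_0$-exponent $i$, and the sum is direct. If $u\in G(J_i)$ is not $1$ or $x_0$, then
$\max(g_iu)=\max(u)$ and $g_iu/x_{\max(u)}\notin I$. Thus $g_iu\in G(I)$, which is
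also clear if $u=1$.

In (c) we have $A_c(I)=\bigcup_ig_iA_c(J_i)$ for $c\ge3$, and $A_c(J_i)=\varnothing$
for $c\le2$. So multiplication by $g_i$ turns each separated pair of $J_i$ with
$u\neq x_0$ into one of $I$. It preserves $c$, the index, $\max(u)$, and
$\deg u-\deg w$. Pairs with $u=x_0$ satisfy all conditions. This proves the last
claim in case (c). In case (b) one multiplies by $x_0^a$, and in case (a) one
shifts all indices by one.
\end{proof}

In case (c) we denote by $\Phi$ the Hilbert--Burch matrix of $L$. Its rows are
indexed by $0,\ldots,m$ and its columns by $1,\ldots,m$. Its nonzero entries are
\begin{equation}\label{eq:HB}
\Phi_{l-1,l}=x_0,\qquad \Phi_{l,l}=-x_1^{\lambda_{l-1}-\lambda_l}.
\end{equation}
Column $l$ is a syzygy of degree $s_l:=d_{l-1}+1$. Since $x_0L\subset I$, row $i$ has
its entries in $J_i$.

By \emph{structural induction} we mean induction on the sum of $n$ and the number of
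expanded monomials. This sum is smaller for $J$ and $J_i$ than for $I$.

\section{Tangent vectors and distractions}
\label{sec:distraction}

Let $X\subset\PP^n$ be the subscheme defined by $I$, and put
$M_I:=\bigoplus_{d}H^0(\mathcal O_X(d))$. Let $H=I'/I\subset S/I$ be the span of
$A_n$. The module $M_I$ consists of the elements of $(S/I)[x_n,x_n^{-1}]$ that are
multiplied into $R/I$ by a power of the irrelevant ideal. Thus
\begin{equation}\label{eq:M}
M_I=R/I+H[x_n,x_n^{-1}].
\end{equation}
The tangent space to the Hilbert scheme at $[I]$ is $T(I):=\Hom_R(I,M_I)_0$. Setting
$x_n=1$ identifies it with
\[
T(I)=\Hom_S(I,S/I)_{\le0}\ \oplus\ \Hom_S(I,H)_{>0}.
\]
The first summand is $T_{\rm gr}(I):=\Hom_R(I,R/I)_0$, the space of graded
first-order deformations. It equals $T(I)$ if $A_n=\varnothing$.

These spaces are $\mathbb Z^n$-graded. An element of \emph{weight} $\alpha$ sends
each monomial $u\in I$ to a scalar multiple of $ux^\alpha$, where the scalar is zero
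if $ux^\alpha$ has a negative exponent. Its degree is $|\alpha|=\sum\alpha_k$. We
call a nonzero element of weight $\alpha$ \emph{doubly negative} if at least two
entries of $\alpha$ are negative. The following observation is well known for ideals
of finite colength (see \cite{Ha}).

\begin{lem}\label{lem:planar}
Let $P\subset K[x,y]$ be a monomial ideal containing a power of $x$. Then no
homomorphism $\varphi:P\to K[x,y]/P$ is doubly negative.
\end{lem}

\begin{proof}
Suppose $\varphi$ is doubly negative. Order the minimal generators $h_0,\ldots,h_r$
by increasing $x$-exponent. If $h$ is the least common multiple of $h_k$ and
$h_{k+1}$, then $h/(xy)\notin P$. Thus $\varphi(h_k)\neq0$ implies
$\varphi(h)\neq0$, and so $\varphi(h_{k+1})\neq0$. But $h_r$ is a power of $x$, so
$\varphi(h_r)=0$. Hence $\varphi=0$, a contradiction.
\end{proof}

We recall the distraction from \cite{H66}. Fix distinct elements $a_0,a_1,\ldots$ of
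$K$. For a monomial $u$ put
\[
\widetilde u:=\prod_{k=0}^{n-1}\ \prod_{i=0}^{u_k-1}(x_k-a_itx_n)\in R[t].
\]
These polynomials form a basis of $R[t]$ over $K[t,x_n]$. Since
$x_k\widetilde u=\widetilde{x_ku}+a_{u_k}tx_n\widetilde u$, the span of the
$\widetilde u$ with $u$ in a monomial ideal $P$ is an ideal $\widetilde P$. The
ideal $\widetilde I$ defines a flat family $X_t$ with $X_0=X$ and constant Hilbert
function. The fibers with $t\neq0$ are projectively equivalent, and $X_1$ is called
the \emph{distraction} of $X$.

\begin{lem}\label{lem:distraction}
Let $t$ be a nonzero element of an extension field of $K$. Then the affine part
$X_t\cap\{x_n=1\}$ is the reduced disjoint union of the affine spaces
\[
\{x_k=a_{w_k}t \text{ for } 0\le k<c\},\qquad w\in A_c,\ 1\le c\le n .
\]
The scheme $X_1$ is the disjoint union of $|A_n|$ reduced points and the distraction
of the scheme defined by $I'$.
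\end{lem}

\begin{proof}
To a monomial $v$ associate the point $(a_{v_0}t,\ldots,a_{v_{n-1}}t)$. Then
$\widetilde u$ is nonzero at this point if and only if $u\mid v$. By this
triangularity, $\widetilde I$ becomes the vanishing ideal of the points with
$v\notin I$. Now Remark \ref{rem:basic}(ii) gives the first claim, including the
disjointness. The second claim follows because $x_n$ is not a zero divisor on the
fibers, so each fiber is the closure of its affine part.
\end{proof}

Let $\mathcal X$ be the family $X_t$ over $K[t]_{(t)}$. We say that
$\varphi\in T(I)$ \emph{lifts} if it is the reduction modulo $t$ of a homomorphism
$\mathcal I_{\mathcal X}\to\mathcal O_{\mathcal X}$.

\begin{prop}\label{prop:lift}
A doubly negative tangent vector does not lift. In particular, if the tangent spaces
at $[I]$ and $[X_1]$ have the same dimension, then $T(I)$ has no doubly negative
element.
\end{prop}

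\begin{proof}
Let $\varphi_t$ lift $\varphi$. Set $x_n=1$ and, for $u\in I$, write
$\varphi_t(\widetilde u)=\sum_{v\notin I}c_{uv}\widetilde v$ with
$c_{uv}\in K[t]_{(t)}$. Over $K(t)$ the affine scheme is smooth by Lemma
\ref{lem:distraction}, so its conormal sequence splits. Hence $\varphi_t$ is induced
by a derivation $\sum_kF_k\,\partial/\partial x_k$ of $S\otimes K(t)$.

Let $u^{(k)}:=u/x_k^{u_k}$. The polynomial $F_k\,\partial\widetilde u/\partial x_k$
is a multiple of $\widetilde{u^{(k)}}$. It is therefore a linear combination of
polynomials $\widetilde v$ with $u^{(k)}\mid v$. Thus $c_{uv}=0$ whenever $v/u$ has
two negative exponents. Setting $t=0$ gives the first claim.

Let $\Omega$ be the pullback to $K[t]_{(t)}$ of the sheaf of differentials of the
Hilbert scheme. Its dual is
$\Hom(\mathcal I_{\mathcal X},\mathcal O_{\mathcal X})$. If the two tangent spaces
have the same dimension, then $\Omega$ is free, and so every tangent vector lifts.
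\end{proof}

\section{Ideals without doubly negative tangent vectors}
\label{sec:necessary}

We now derive (S1) and (S2) from the absence of doubly negative vectors. Our source
of homomorphisms is division by a suitable monomial.

\begin{lem}\label{lem:divide}
Let $P\neq0$ and $Q\neq(1)$ be monomial ideals of a polynomial ring $C$. Put
$B:=\sum_y(P:y)$, where $y$ runs over the monomials outside $Q$, and let
$b\in G(B)$. Send a monomial $\mu\in P$ to $\mu/b$ if $b\mid\mu$, and to zero
otherwise. This defines a nonzero homomorphism $P\to C/Q$.
\end{lem}

\begin{proof}
The map is nonzero because $b\in B$. For linearity we need only consider a variable
$x$ with $b\nmid\mu$ and $b\mid x\mu$. Then $x\mu/b=\mu/(b/x)$ lies in $Q$, since
$b/x\notin B$.
\end{proof}

\begin{lem}\label{lem:kill2}
If $T_{\rm gr}(I)$ has no doubly negative element, then $x_kI^{[k+2]}\subset I$ for
$0\le k\le n-3$.
\end{lem}

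\begin{proof}
Suppose the claim fails, and take $k$ minimal. Among the $g\in G(I^{[k+2]})$ with
$x_kg\notin I$, choose one with the least exponent of $x_k$. Let $r\ge2$ be minimal
with $x_k^rg\in I$, and put $v:=x_k^{r-1}g$. Then $v\notin I$ and
$(x_0,\ldots,x_k)v\subset I$. Set
\[
C:=K[x_{k+1},\ldots,x_{n-1}],\qquad P:=(I:g)\cap C,\qquad Q:=(I:v)\cap C .
\]
The ideal $B$ of Lemma \ref{lem:divide} is strongly stable and contains a power of
$x_{k+2}$. Its monomials have degree at least $r$. Indeed, if $gyb\in I$ and
$\deg b<r$, then $gyx_k^{r-1}\in I$ by strong stability, so $y\in Q$.

Let $s\ge r$ be minimal with $x_{k+1}^s\in B$, and let $s'\ge1$ be minimal with
$b:=x_{k+1}^{s-1}x_{k+2}^{s'}\in B$. By strong stability, $b\in G(B)$. Let
$\psi:P\to C/Q$ be division by $b$. Define
\[
\varphi(g\mu):=v\psi(\mu)\quad\text{for monomials }\mu\in P,
\]
and let $\varphi$ vanish on all other monomials of $I$.

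We check that $\varphi:I\to S/I$ is $S$-linear. As $g$ is a minimal generator of
$I^{[k+2]}$, every monomial $u\in I$ with $u_{\le k}=g_{\le k}$ has the form $g\mu$.
So $\varphi$ is $C$-linear. For $i\le k$ the variable $x_i$ kills the image. It
remains to show $\psi(\mu)=0$ if $g\mu=x_iu$ with $u\in I$ and $i\le k$. Choose
$h\in G(I^{[k+2]})$ dividing $u$. Then $x_ih\in I$. This follows from the choice of
$k$ if $i<k$, and from the choice of $g$ if $i=k$. Since $x_ih$ divides $g\mu$ and
involves only $x_0,\ldots,x_{k+1}$, some power of $x_{k+1}$ lies in $P$ and divides
$\mu$. The map $\psi$ kills this power because $x_{k+2}\mid b$. Hence $\psi(\mu)=0$.

Thus $\varphi$ is a nonzero homomorphism whose weight is the exponent vector of
$x_k^{r-1}/b$. It is doubly negative and has negative degree, a contradiction.
\end{proof}

\begin{prop}\label{prop:necessary}
\begin{itemize}
\item[(a)] If $T_{\rm gr}(I)$ has no doubly negative element, then $I$ satisfies
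{\rm(S1)}.
\item[(b)] If $T(I)$ has no doubly negative element, then $I$ also satisfies
{\rm(S2)}.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose $(w,u)$ violates (S1), where $w\in A_c$. We have $u_{\le c-3}\notin I$,
whereas the product of $u_{\le c-3}$ with a power of $x_{c-2}$ lies in $I$ once its
degree reaches $\deg u$. Hence there is a monomial $v=u_{\le c-3}x_{c-2}^s$ with
\[
v\notin I,\qquad (x_0,\ldots,x_{c-2})v\subset I,\qquad \deg v\le\deg u-1\le\deg w+1 .
\]
Choose $g\in G(I^{[c-1]})$ dividing $w$. By Lemma \ref{lem:kill2}, a multiple of $g$
outside $I$ has the same exponents of $x_0,\ldots,x_{c-3}$ as $g$. Since
$v_{\le c-3}\neq w_{\le c-3}$, it follows that $g\nmid v$.

Let $a$ be minimal with $h:=gx_{c-1}^a\in I^{[c]}$. As $w\notin I^{[c]}$, strong
stability gives $\deg h>\deg w$. In particular, $a\ge1$. Every monomial $y\in I$
with $y_{\le c-2}=g$ is a multiple of $h$. Put $C:=K[x_{c-1},\ldots,x_{n-1}]$. Lemma
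\ref{lem:divide} provides a nonzero map
\[
\psi:(I:h)\cap C\to C/((I:v)\cap C),
\]
given by division by a monomial $b$. Define $\varphi(h\mu):=v\psi(\mu)$ for
$\mu\in(I:h)\cap C$, and let $\varphi$ vanish on the other monomials of $I$. This map
is $C$-linear. For $i\le c-2$, the variable $x_i$ kills its image, and no $h\mu$
lies in $x_iI$ because $g\in G(I^{[c-1]})$. So $\varphi$ is $S$-linear.

Its weight is the exponent vector of $v/(gx_{c-1}^ab)$. This has degree at most
zero. It is negative at $x_{c-1}$ and, as $g\nmid v$, at one of
$x_0,\ldots,x_{c-2}$. This is a contradiction.

(b) By (a), Lemmas \ref{lem:kill} and \ref{lem:agree} are available. Suppose $(w,u)$
has index $j$ and violates (S2). Let $v\in A_n$ be a multiple of $w$ of maximal
degree. Then $v$ lies in the socle of $S/I$, and $v_{\le n-3}=w_{\le n-3}$ by Lemma
\ref{lem:kill}.

The monomial $y:=u_{\le j+1}$ lies in $I^{[j+2]}\setminus I$. So $y\in A_c$ for some
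$c\ge j+3$, and $x_jy\in I$. Since $y$ and $v$ have different exponents of $x_j$, we
get $y\nmid v$. There is a generator $yx_{c-1}^s\in G(I)$ with $s\ge1$. Sending it
to $v$ and all other minimal generators to zero defines an element of $T(I)$. As it
is not doubly negative, $x_{c-1}$ divides $v$.

Now $z:=v_{\le c-1}/x_{c-1}$ lies in $I^{[c-1]}\setminus I$, so $z\in A_{c'}$ for
some $c'\ge c$. Since $x_{c-1}z\notin I$, Lemma \ref{lem:kill} gives $c'\le c+1$. But
$y$ and $z$ have different exponents of $x_j$, contrary to Lemma \ref{lem:agree}.
\end{proof}

\section{Families of iterated Hilbert--Burch type}
\label{sec:families}

In this section we show that (S1) implies that all graded first-order deformations
come from one smooth family. The first two lemmas say that such deformations respect
the decomposition in Lemma \ref{lem:structure}, whose notation we keep.

\begin{lem}\label{lem:extend}
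Let $I$ satisfy {\rm(S1)} and have codimension $e\le2$. Then, for each
$\varphi\in T(I)$, the induced map $\overline\varphi:I\to S/L$ extends uniquely to a
homomorphism $L\to S/L$.
\end{lem}

\begin{proof}
If $e=n$, then $L=I$. So let $e<n$. We may assume that $\varphi$ has weight $\alpha$
and that $\overline\varphi\neq0$. Then $|\alpha|\le0$. Since $L=I:x_e^\infty$, the
map $\overline\varphi$ extends uniquely to
\[
\widehat\varphi:L\to(S/L)[x_e^{-1}].
\]
It suffices to show $\alpha_e\ge0$. Suppose $\alpha_e<0$.

If $e=1$, then $\alpha_0<0$ as well. Setting $x_2=\cdots=x_{n-1}=1$ in $\varphi$ gives
a map in the variables $x_0,x_1$. It is nonzero because $x_2,\ldots,x_{n-1}$ are not
zero divisors on $S/L$. This contradicts Lemma \ref{lem:planar}.

Let $e=2$. Choose $i$ with $\widehat\varphi(g_i)\neq0$. After scaling,
\[
\widehat\varphi(g_i)=x_0^kx_1^bx_2^{\alpha_2}\mu,\qquad k<m,\quad b<\lambda_k,
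\]
where $\mu$ is a monomial in $x_3,\ldots,x_{n-1}$. If $k=i$, then $\alpha_0=0$ and
$\alpha_1<0$. Restricting $\varphi$ to the monomials with $x_0$-exponent $i$ and
setting $x_3=\cdots=x_{n-1}=1$, we again contradict Lemma \ref{lem:planar}. Hence
$k\neq i$. Put
\[
u:=g_ix_1^{\lambda_k-1-b}x_2^{-\alpha_2},\qquad w:=u/x_2 .
\]
Then $\widehat\varphi(u)=\mu g_k/x_1$. No product of $w$ with a monomial in
$x_3,\ldots,x_{n-1}$ lies in $I$, because its image under $\widehat\varphi$ is not in
$S/L$. Thus $w\in A_3$. Moreover, $|\alpha|\le0$ gives
\begin{equation}\label{eq:degw}
\deg w\ge d_k-2+\deg\mu .
\end{equation}

If $g_k\in I$, then $(w,g_k)$ violates (S1). So $g_k\in A_r$ for some $r\ge3$. Lemma
\ref{lem:agree}, applied to $w$ and $g_k$, gives $r\ge5$. Hence $x_1g_k\in G(I)$ by
Lemma \ref{lem:kill}. By (S1), every monomial of $A_3$ with $x_0$-exponent $i$ has
degree at most $d_k-2$. Together with \eqref{eq:degw} this shows that $\mu=1$,
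$\deg u=d_k-1$, and $u\notin A_3$.

If $u\in I$, put $y:=1$. Otherwise $u\in A_c$ for some $c\ge4$, and we choose a power
$y$ of $x_{c-1}$ with $uy\in I$. By strong stability $uyx_1/x_2\in I$. The map
$\varphi$ kills this monomial, since its image would have a negative exponent of
$x_2$. Therefore, in $S/I$,
\[
g_ky=x_1\varphi(uy)=x_2\varphi(uyx_1/x_2)=0 .
\]
As $g_k\in A_r$, this forces $y\neq1$ and $r\ge c$. Lemma \ref{lem:agree}, applied to
$u$ and $g_k$, improves this to $r\ge c+2$. Hence $x_{c-2}g_k\in G(I)$ by Lemma
\ref{lem:kill}. This generator has degree $\deg u+2$, so $(u,x_{c-2}g_k)$ violates
(S1).
\end{proof}

\begin{lem}\label{lem:ext}
Let $I$ satisfy {\rm(S1)} and have codimension two. If $i\neq k$, then
\[
\Ext^1_R\bigl((R/J_i)(-d_i),(R/J_k)(-d_k)\bigr)_0=0 .
\]
\end{lem}

\begin{proof}
Put $N:=R/J_k$, which we may assume to be nonzero. By Remark \ref{rem:basic}(ii) we
may replace the first module by $(R/\mathfrak p)(-\deg w)$, where
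$w\in g_iA_c(J_i)\subset A_c(I)$, $c\ge3$, and $\mathfrak p=(x_0,\ldots,x_{c-1})$.
A class is then represented by a homomorphism $\psi:\mathfrak p\to N$ that sends the
variables to elements of degree $D:=\deg w+1-d_k$.

By (S1) and Lemma \ref{lem:structure}(c), each $u\in G(J_k)$ with $\max(u)\ge c-2$ has
degree at least $D+2$. Hence multiplication by $x_{c-1}$ is injective on $N_D$, and
multiplication by $x_{c-2}$ is injective on $(N/x_{c-1}N)_D$. From
$x_{c-2}\psi(x_{c-1})=x_{c-1}\psi(x_{c-2})$ we get $\psi(x_{c-1})=x_{c-1}f$ for some
$f\in N$. Then $x_{c-1}(\psi(x_l)-x_lf)=0$ for all $l<c$. So $\psi$ is multiplication
by $f$, and its class is zero.
\end{proof}

We will use the Hilbert--Burch theorem in families (see \cite{E} or
\cite[Section 8]{H10}). Near the special fiber, any graded deformation of $\Phi$
resolves the ideal of its maximal minors, and this ideal is a flat deformation of
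$L$. Conversely, given a graded first-order deformation of $L$ and lifts $G_i$ of the
$g_i$ to it, $\Phi$ lifts to a matrix of syzygies of the $G_i$. The signed maximal
minors of this matrix are the $G_i$, up to a common unit.

\begin{thm}\label{thm:family}
If $I$ satisfies {\rm(S1)}, then there is a flat family $(I_t)_{t\in U}$ of
homogeneous ideals of $R$ over a smooth variety $U$, with $I_o=I$ at a point
$o\in U$, such that:
\begin{itemize}
\item[(a)] the induced map $T_oU\to T_{\rm gr}(I)$ is surjective;
\item[(b)] the family $R/I_t$ has a filtration whose factors are flat graded
deformations of the modules $\Lambda_c(I)$.
\end{itemize}
\end{thm}

\begin{proof}
We use structural induction. For $I=(1)$ let $U$ be a point. We shrink $U$ around $o$
whenever necessary.

\emph{Codimension at least three.} Take the ideals $(x_0-\ell)+J_t$, where $J_t$ runs
over the family for $J$ and $\ell$ over the linear forms in $x_1,\ldots,x_n$. Since
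$T_{\rm gr}(I)=T_{\rm gr}(J)\oplus(R/I)_1$, both claims follow.

\emph{Codimension one.} Take the ideals $GJ_t$, where $G$ runs over the nonzero forms
of degree $a$. By Lemma \ref{lem:extend}, a graded first-order deformation
$I_\varepsilon$ is contained in a deformation $(G)$ of $L$. Then
$I_\varepsilon=GJ_\varepsilon$. Here $J_\varepsilon$ is a flat deformation of $J$
because $(G)/I_\varepsilon$ is flat over $K[\varepsilon]$. This proves (a). For (b),
multiply the filtration for $J$ by $G$.

\emph{Codimension two.} Let $J_{i,t}$ be the families for the ideals $J_i$, with bases
$U_i$. Let $U$ be the total space of the vector bundle on $\prod U_i$ with fibers
\[
\bigoplus_{i,l}\ (J_{i,t})_{s_l-d_i}.
\]
It carries a tautological matrix $\Phi_t$ whose $i$-th row lies in $J_{i,t}$. Let $o$
be the point given by the $J_i$ and $\Phi$. Let $G_0,\ldots,G_m$ be the signed maximal
minors of $\Phi_t$, and let $L_t$ be the ideal they generate. Put
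\begin{equation}\label{eq:family}
I_t:=G_0J_{0,t}+\cdots+G_mJ_{m,t}.
\end{equation}
Since $L_t=\coker\Phi_t$, we have $L_t/I_t\cong\bigoplus_i(R/J_{i,t})(-d_i)$, as
families over $U$. This proves flatness and (b).

Let $I_\varepsilon$ be a graded first-order deformation of $I$. By Lemma
\ref{lem:extend} it lies in a deformation $L_\varepsilon$ of $L$. Then
$L_\varepsilon/I_\varepsilon$ is a flat deformation of $\bigoplus(R/J_i)(-d_i)$. By
Lemma \ref{lem:ext} it is a direct sum of deformations of the summands. These are
cyclic, so they have the form $(R[\varepsilon]/J_{i,\varepsilon})(-d_i)$.

Choose $G_i\in L_\varepsilon$ that lifts $g_i$ and maps to the generator of the $i$-th
summand. Lift $\Phi$ to a matrix $\Phi_\varepsilon$ of syzygies of the $G_i$. Because
the sum is direct, row $i$ of $\Phi_\varepsilon$ lies in $J_{i,\varepsilon}$, and
$I_\varepsilon=\sum G_iJ_{i,\varepsilon}$. By induction each $J_{i,\varepsilon}$ comes
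from a tangent vector to $U_i$. These vectors and $\Phi_\varepsilon$ form a tangent
vector to $U$ that induces $I_\varepsilon$.
\end{proof}

\begin{cor}\label{cor:doubly}
If $I=I'$ and $I$ satisfies {\rm(S1)}, then the Hilbert scheme is smooth at $[I]$,
and the morphism from $U$ to the Hilbert scheme is smooth at $o$.
\end{cor}

\begin{proof}
Here $T(I)=T_{\rm gr}(I)$. Choose a smooth subvariety of $U$ through $o$ whose tangent
space maps isomorphically onto $T(I)$. Then the completed local ring at $[I]$ surjects
onto a power series ring of the same embedding dimension, so it is regular. A morphism
of smooth varieties that is surjective on tangent spaces is smooth.
\end{proof}

\section{Embedded points and the classification}
\label{sec:main}

It remains to account for the monomials in $A_n$. Their effect on the tangent space
can be computed exactly. Let $\nu(I)$ be the number of separated pairs that violate
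(S3).

\begin{prop}\label{prop:excess}
Assume $I$ satisfies {\rm(S1)} and {\rm(S2)}. Then $I'$ satisfies {\rm(S1)}, and
\[
\dim T(I)=\dim T(I')+n\,|A_n|+\nu(I).
\]
\end{prop}

\begin{proof}
We have $A_c(I')=A_c(I)$ for $c<n$, and $G(I')\subset G(I)\cup A_n$. Suppose $(w,u)$ is
a separated pair of $I'$ of index $j$ with $w\in A_c$ and $u\in A_n$. The initial
generator $v\in G(I)$ of $wx_{c-1}^N$, $N\gg0$, has $\max(v)=c-1\ge j+2$. So $(u,v)$
violates (S2). Hence each separated pair of $I'$ is one of $I$, and $I'$ satisfies
(S1).

We prove the formula by structural induction. We may assume $r:=|A_n|>0$. If $n\le2$,
there are no separated pairs, and the Hilbert schemes are smooth by \cite{F}. Then the
formula follows by computing both tangent spaces at the distractions, using Lemma
\ref{lem:distraction}. Let $n\ge3$. In each case below, $J$ is an ideal from Lemma
\ref{lem:structure} to which the induction hypothesis applies, and \eqref{eq:M} gives
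\begin{equation}\label{eq:diff}
\dim(M_J)_d=\dim(M_{J'})_d+r\quad\text{for all }d\in\mathbb Z .
\end{equation}

If the codimension is at least three, then $T(I)=T(J)\oplus(M_J)_1$, and likewise for
$I'$. Since $J$ lives in $\PP^{n-1}$ and $\nu(I)=\nu(J)$, the formula follows.

If the codimension is one, then Lemma \ref{lem:extend} gives an exact sequence
\[
0\to T(J)\to T(I)\to T_{\rm gr}(L)\to0 .
\]
The last map is onto, as one sees by deforming the factor $x_0^a$. There is a
corresponding sequence for $I'$, and $\nu(I)=\nu(J)$. The formula follows again.

Now let the codimension be two. Choose $i$ with $A_n(J_i)\neq\varnothing$, and put
$J:=J_i$. A proper ideal $J_k$ has a power of $x_2$ among its minimal generators. So
(S2) forces $J_k=(1)$, that is, $g_k\in I$, for all $k\neq i$. Thus $I$ is the quotient
of
\[
N:=Jb_i\oplus\bigoplus_{k\neq i}Rb_k,\qquad \deg b_k=d_k,
\]
by the columns of $\Phi$. The kernel of $M_I\to R/L$ is $g_iM_J\cong M_J(-d_i)$.

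Let $V:=\bigoplus_{k,l}R_{s_l-d_k}$. For $\Psi\in V$ write the signed maximal minors
of $\Phi+\varepsilon\Psi$ as $g_k+\varepsilon\gamma_k$. Then
\begin{equation}\label{eq:minors}
\sum_k(\gamma_k\Phi_{kl}+g_k\Psi_{kl})=0\qquad(1\le l\le m).
\end{equation}
The assignment $g_k\mapsto\gamma_k$ defines a surjection $V\to T_{\rm gr}(L)$. Let
$V_0$ be its kernel. To a triple
\[
(\Psi,\psi,\tau)\in V\oplus T(J)\oplus\bigoplus_{k\neq i}(M_J)_{d_k-d_i}
\]
we associate the homomorphism $N\to M_I$ given by
\[
yb_i\mapsto y\gamma_i+g_i\psi(y),\qquad b_k\mapsto\gamma_k+g_i\tau_k\quad(k\neq i).
\]
By \eqref{eq:minors}, it factors through $I$ if and only if all the elements
\[
E_l:=\psi(\Phi_{il})+\sum_{k\neq i}\Phi_{kl}\tau_k-\Psi_{il}\ \in(M_J)_{s_l-d_i}
\]
vanish. Let $E=(E_1,\ldots,E_m)$ be the resulting linear map on triples. By Lemma
\ref{lem:extend}, the map $\ker E\to T(I)$ is onto. A triple gives the zero
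homomorphism only if $\Psi\in V_0$, and each $\Psi\in V_0$ occurs in exactly one such
triple. Therefore
\begin{align*}
\dim T(I)={}&\dim T_{\rm gr}(L)+\dim T(J)+\dim\coker E\\
&+\sum_{k\neq i}\dim(M_J)_{d_k-d_i}-\sum_{l=1}^m\dim(M_J)_{s_l-d_i}.
\end{align*}
The same computation applies to $I'$ and $J'$. There the cokernel is zero because
$M_{J'}=R/J'$. Both sums have $m$ terms, so \eqref{eq:diff} and the induction
hypothesis give
\begin{equation}\label{eq:step}
\dim T(I)=\dim T(I')+nr+\nu(J)+\dim\coker E .
\end{equation}

We compute the cokernel. The entries $\Psi_{il}$ are arbitrary, so we may replace the
target of $E_l$ by
\[
W_l:=\bigl(M_J/(R/J)\bigr)_{s_l-d_i}.
\]
By \eqref{eq:M}, $\dim W_l$ is the number of $w\in A_n(I)$ with
$\deg w\ge d_{l-1}+2$. The value $\psi(x_0)$ can be chosen freely, keeping $\psi$
zero on the other generators of $J$. By \eqref{eq:HB}, the summand $W_{i+1}$ is
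therefore in the image of $E$ if $i<m$.

We claim that $E_l$ vanishes in $W_l$ if $l\neq i+1$. If $n=3$, then $W_l=0$ by (S1)
for the pairs $(w,g_{l-1})$. If $n\ge4$, then $x_0M_J=0$ and $x_1M_J\subset R/J$ by
Lemma \ref{lem:kill}. This disposes of the terms $\Phi_{kl}\tau_k$. The term
$\psi(\Phi_{il})$ occurs only for $l=i$. In that case $g_{i-1}\in I$ gives
$x_0g_{i-1}/x_1\in I$, that is, $\Phi_{ii}/x_1\in J$. Hence
$\psi(\Phi_{ii})\in x_1M_J$, which proves the claim.

Thus $\coker E\cong\bigoplus_{l\neq i+1}W_l$. The separated pairs $(w,u)$ of index
zero with $w\in A_n$ and $\max(u)=1$ are those with $u=g_k$, where $k\neq i$ and
$k<m$. So $\dim\coker E$ counts the pairs of index zero that violate (S3). The
violating pairs of positive index correspond to those of $J$. Hence
$\nu(I)=\nu(J)+\dim\coker E$, and \eqref{eq:step} completes the proof.
\end{proof}

We can now establish our main result.

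\begin{thm}\label{thm:main}
Let $I\neq0$ be a saturated strongly stable ideal of $R$ such that $R/I$ has Hilbert
polynomial $p$. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Hilb^p(\PP^n)$ is smooth at $[I]$;
\item[(b)] the tangent spaces at $[I]$ and at its distraction have the same
dimension;
\item[(c)] $I$ satisfies {\rm(S1)}, {\rm(S2)}, and {\rm(S3)}.
\end{itemize}
In this case $[I']$ is also a smooth point, and
$\dim T(I)=\dim T(I')+n\,|A_n|$.
\end{thm}

\begin{proof}
The dimension of the tangent space is constant near a smooth point. Thus (a) implies
(b).

If (b) holds, then $I$ satisfies (S1) and (S2) by Propositions \ref{prop:lift} and
\ref{prop:necessary}. So we may assume (S1) and (S2) for the remaining implications.
Then $[I']$ is a smooth point by Proposition \ref{prop:excess} and Corollary
\ref{cor:doubly}. Its distraction is thus a smooth point of the same dimension. By
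Lemma \ref{lem:distraction}, the Hilbert scheme is smooth at $[X_t]$, $t\neq0$, of
dimension
\[
\delta:=\dim T(I')+n\,|A_n| .
\]
Hence its local dimension at $[I]$ is at least $\delta$. Proposition
\ref{prop:excess} gives $\dim T(I)=\delta+\nu(I)$. Consequently, (b) implies
$\nu(I)=0$, which is (S3), and $\nu(I)=0$ implies (a).
\end{proof}

\begin{ex}\label{ex:known}
(i) The minimal generators of a saturated lexicographic ideal have the form
$x_0^{a_0}\cdots x_{k-1}^{a_{k-1}}x_k^{a_k+1}$ for $k=0,\ldots,s$, and $A_c$ consists
of monomials $x_0^{a_0}\cdots x_{c-2}^{a_{c-2}}x_{c-1}^b$. Every separated pair has
$\max(u)=j$, so the three conditions hold. This recovers the theorem of Reeves and
Stillman \cite{RS}.

(ii) Let $n\ge3$, $q\ge2$, and $I=x_0(x_0,\ldots,x_{n-1})+(x_1^q)$. The only pair
that matters is $(x_0,x_1^q)$, where $x_0\in A_n$. Hence $[I]$ is smooth if and only
if $n\ge4$ or $q\ge4$, in agreement with \cite{Ra} and \cite{SS}.
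\end{ex}

\begin{ex}
(i) Let $n\ge4$, $q\ge2$, and $I=(x_0^2,x_0x_1)+x_1^q(x_1,\ldots,x_{n-1})$. Then (S1)
and (S2) hold, and $A_n=\{x_1^q\}$. The pair $(x_1^q,x_0x_1)$ satisfies (S3) exactly
when $q\le3$. So $[I]$ is smooth for $q\le3$, whereas $\nu(I)=1$ for $q\ge4$.

(ii) Let $n\ge6$ and $I=x_0(x_0,x_1,x_2)+x_1^3(x_1,x_2,x_3,x_4)$. The nonempty sets of
expanded monomials are
\[
A_2=\{1,x_1,x_1^2\},\qquad A_3=\{x_0\},\qquad A_5=\{x_1^3\}.
\]
Condition (S1) holds, so $[I]$ is smooth. However,
$I^{[3]}=x_0(x_0,x_1,x_2)+(x_1^3)$ is a singular point, because $(x_0,x_1^3)$
violates (S1). Thus adding an embedded component can turn a singular point into a
smooth one.
\end{ex}

\section{Applications and related questions}
\label{sec:final}

We first determine how the smooth strongly stable points are distributed among the
irreducible components. This rests on a rigidity property of condition (S1).

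\begin{lem}\label{lem:unique}
Let $I$ and $J$ satisfy {\rm(S1)}. If, for all $c$, the modules $\Lambda_c(I)$ and
$\Lambda_c(J)$ have the same Hilbert function, then $I=J$.
\end{lem}

\begin{proof}
By Remark \ref{rem:basic}(ii), $A_c(I)$ and $A_c(J)$ have equally many elements in
each degree. Assume inductively that $I^{[c-1]}=J^{[c-1]}=:N$ and that these sets are
not empty. A minimal generator of $N$ that divides an element of $A_c(I)$ lies in
$A_c(I)$. Two such generators agree in $x_0,\ldots,x_{c-3}$ by Lemma \ref{lem:agree},
so they are equal. Hence there is a unique $g\in G(N)\cap A_c(I)$. Moreover, $A_c(I)$
consists of monomials $gy$, where $y$ involves only $x_{c-2}$ and $x_{c-1}$ (only
$x_0$ if $c=1$). By strong stability, the $y$ that occur in a given degree are the
lexicographically smallest ones. It therefore suffices to show that $g$ equals the
corresponding generator $h$ for $J$.

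Suppose $g\neq h$. They have the same degree. Let $j$ be the least index where they
differ. By symmetry we may assume that $g$ has the larger exponent of $x_j$. Since
$h\in I^{[c]}$ and $g\notin I^{[c]}$, strong stability forces $k:=\max(g)\ge j+2$.
Also $k\le c-2$.

The monomial $w:=g/x_k$ lies in $J^{[k]}\setminus J^{[c-1]}$. So $w\in A_b(J)$ for
some $b$ with $k+1\le b\le c-1$. By Lemma \ref{lem:kill}, $x_{c-3}h\in J$. Its initial
generator $u$ is divisible by $x_{c-3}h_{\le c-3}$. Hence $(w,u)$ is a separated pair
of $J$ of index $j\le b-3$, with $\max(u)\ge c-3\ge b-2$ and $\deg u\le\deg w+2$. This
contradicts (S1).
\end{proof}

\begin{thm}\label{thm:components}
Let $\mathcal D$ be the set of nonzero strongly stable ideals $J=J'$ that satisfy
{\rm(S1)} and for which $p$ exceeds the Hilbert polynomial of $R/J$ by a nonnegative
constant. Each $J\in\mathcal D$ determines a generically smooth irreducible component
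$Z(J)$ of $\Hilb^p(\PP^n)$, and these components are distinct. If $[I]$ is a smooth
strongly stable point, then $I'\in\mathcal D$ and $[I]\in Z(I')$.

In particular, two smooth strongly stable points lie on the same irreducible
component if and only if they have the same double saturation.
\end{thm}

\begin{proof}
Let $J\in\mathcal D$, and let $r$ be the constant. Take the family $(J_t)_{t\in U}$ of
Theorem \ref{thm:family}. By Corollary \ref{cor:doubly} we may shrink $U$ so that its
image $V(J)$ in the Hilbert scheme is open, smooth, and irreducible. The disjoint
unions of a scheme $Y\in V(J)$ and $r$ reduced points form a smooth irreducible open
subset of $\Hilb^p(\PP^n)$. Let $Z(J)$ be its closure.

A nonzero module $\Lambda_c(J)$ is Cohen--Macaulay of dimension $n+1-c\ge2$. After
shrinking $U$, the same is true for its deformations in Theorem \ref{thm:family}(b).
Then $J_t$ is saturated, and its scheme $Y$ has no isolated points. Furthermore, the
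filtration of $R/J_t$ is the filtration by dimension of support. So the union of $Y$
and $r$ points determines the Hilbert functions of all $\Lambda_c(J)$. By Lemma
\ref{lem:unique}, different ideals $J$ give disjoint open subsets, and hence
different components.

If $[I]$ is smooth, then $I'\in\mathcal D$ by Theorem \ref{thm:main} and Proposition
\ref{prop:excess}. Lemma \ref{lem:distraction} shows that $[X_t]\in Z(I')$ for general
$t$. Thus $[I]\in Z(I')$. As a smooth point, $[I]$ lies on no other component.
\end{proof}

Thus the general member of any component through a smooth strongly stable point is
explicit. It is obtained by repeatedly adding a linear form, multiplying by a form,
and applying Construction \eqref{eq:family}, and finally adding isolated points.

Our arguments apply equally to the standard graded Hilbert scheme \cite{HS}, which
parametrizes the homogeneous ideals with a given Hilbert function. In contrast to the
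next result, a lexsegment ideal that is not saturated can be a singular point there
(see \cite{RaS2}).

\begin{cor}
A nonzero saturated strongly stable ideal is a smooth point of its standard graded
Hilbert scheme if and only if it satisfies {\rm(S1)}.
\end{cor}

\begin{proof}
The tangent space is $T_{\rm gr}(I)$. If (S1) holds, smoothness follows from Theorem
\ref{thm:family} as in Corollary \ref{cor:doubly}. Conversely, the distraction is a
curve in the graded Hilbert scheme, so at a smooth point all of $T_{\rm gr}(I)$ lifts.
Now apply Propositions \ref{prop:lift} and \ref{prop:necessary}(a).
\end{proof}

Moore and Nagel showed that the number of saturated strongly stable ideals with
Hilbert polynomial $p$ does not depend on $n$ for large $n$
\cite[Proposition 7.3]{MN}. Smoothness is compatible with this stabilization.

\begin{cor}\label{cor:stable}
Smoothness at a strongly stable point does not depend on the characteristic. A
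saturated strongly stable ideal $J\neq0$ of $K[x_1,\ldots,x_n]$ is a smooth point of
$\Hilb^p(\PP^{n-1})$ if and only if $(x_0)+J$ is a smooth point of $\Hilb^p(\PP^n)$.
\end{cor}

\begin{proof}
Conditions (S1)--(S3) do not involve $K$. Up to a shift of indices, the separated
pairs of $(x_0)+J$ are those of $J$ together with pairs $(w,x_0)$, and the latter
impose no condition.
\end{proof}

\begin{rem}
Let $b_0$ be the Gotzmann number of $p$. By \cite[Theorem 4.4]{MN}, the ideal $I$ has
at most $b_0$ expanded monomials. Each minimal generator of $I\neq(1)$ is the product
of one of them and a variable. So Theorem \ref{thm:main} decides smoothness by
inspecting at most $nb_0^2$ pairs of monomials. Appending this test to
\cite[Algorithm 4.6]{MN} yields all smooth strongly stable points, and sorting them by
double saturation groups them by components.
\end{rem}

In positive characteristic there are Borel-fixed ideals that are not strongly stable,
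and our results do not cover them. Smooth points of a different kind occur among them.
For example, if $q$ is the characteristic and $n\ge3$, then the complete intersection
$(x_0^q,x_1^q,x_2^q)$ is a smooth point, although the conclusion of Lemma
\ref{lem:kill} fails for it.

\begin{question}
Which Borel-fixed ideals that are not strongly stable are smooth points?
\end{question}

\begin{thebibliography}{99}

\bibitem{CLMR}
{\sc F.~Cioffi, P.~Lella, M.~G.~Marinari, M.~Roggero}, {\em Segments and Hilbert
schemes of points}, Discrete Math.\ {\bf 311} (2011), 2238--2252.

\bibitem{EK}
{\sc S.~Eliahou, M.~Kervaire}, {\em Minimal resolutions of some monomial ideals},
J.~Algebra {\bf 129} (1990), 1--25.

\bibitem{E}
{\sc G.~Ellingsrud}, {\em Sur le sch\'ema de Hilbert des vari\'et\'es de codimension
$2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4)
{\bf 8} (1975), 423--431.

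\bibitem{F}
{\sc J.~Fogarty}, {\em Algebraic families on an algebraic surface}, Amer.\ J.\ Math.\
{\bf 90} (1968), 511--521.

\bibitem{Ha}
{\sc M.~Haiman}, {\em $t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math.\
{\bf 193} (1998), 201--224.

\bibitem{HS}
{\sc M.~Haiman, B.~Sturmfels}, {\em Multigraded Hilbert schemes}, J.~Algebraic Geom.\
{\bf 13} (2004), 725--769.

\bibitem{H66}
{\sc R.~Hartshorne}, {\em Connectedness of the Hilbert scheme}, Inst.\ Hautes
\'Etudes Sci.\ Publ.\ Math.\ {\bf 29} (1966), 5--48.

\bibitem{H10}
{\sc R.~Hartshorne}, {\em Deformation Theory}, Graduate Texts in Mathematics
{\bf 257}, Springer, 2010.

\bibitem{Hu}
{\sc M.~E.~Huibregtse}, {\em The cotangent space at a monomial ideal of the Hilbert
scheme of points of an affine space}, arXiv:math/0506575.

\bibitem{JRS}
{\sc J.~Jelisiejew, R.~Ramkumar, A.~Sammartano}, {\em The Hilbert scheme of points on
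a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{MN}
{\sc D.~Moore, U.~Nagel}, {\em Algorithms for strongly stable ideals}, Math.\ Comp.\
{\bf 83} (2014), 2527--2552 (arXiv:1110.4080).

\bibitem{Ra}
{\sc R.~Ramkumar}, {\em Hilbert schemes with two Borel-fixed points}, J.~Algebra
{\bf 617} (2023), 17--47.

\bibitem{RaS}
{\sc R.~Ramkumar, A.~Sammartano}, {\em On the tangent space to the Hilbert scheme of
points in $\PP^3$}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 375} (2022), 6179--6203.

\bibitem{RaS2}
{\sc R.~Ramkumar, A.~Sammartano}, {\em On the smoothness of lexicographic points on
Hilbert schemes}, arXiv:2002.10424.

\bibitem{R92}
{\sc A.~Reeves}, {\em On the combinatorial structure of the Hilbert scheme},
Ph.D.\ thesis, Cornell University, 1992.

\bibitem{R95}
{\sc A.~Reeves}, {\em The radius of the Hilbert scheme}, J.~Algebraic Geom.\ {\bf 4}
(1995), 639--657.

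\bibitem{RS}
{\sc A.~Reeves, M.~Stillman}, {\em Smoothness of the lexicographic point},
J.~Algebraic Geom.\ {\bf 6} (1997), 235--246.

\bibitem{SS}
{\sc R.~Skjelnes, G.~G.~Smith}, {\em Smooth Hilbert schemes: their classification and
geometry}, J.~Reine Angew.\ Math.\ {\bf 794} (2023), 281--305.

\bibitem{SSS}
{\sc R.~Skjelnes, G.~G.~Smith, M.~Stillman}, {\em Classifying smooth Quot schemes},
arXiv:2608.14424.

\bibitem{St}
{\sc A.~P.~Staal}, {\em The ubiquity of smooth Hilbert schemes}, Math.\ Z.\ {\bf 296}
(2020), 1593--1611.

\end{thebibliography}
\end{document}
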